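\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\br}{{\bf r}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Sharp remainder in the convexity and translational invariance
constraint on the exchange-correlation potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact conditions on the scaled potential
$\bar v_\lambda(\br)=\lambda^{-1}v_{xc}([\rho_\lambda],\br/\lambda)$, where
$\rho_\lambda(\br)=\lambda^3\rho(\lambda\br)$, restrict the line integral for the
exchange-correlation energy. Joubert and Levy bounded the low density limit of
$\int\rho\nabla^2\bar v_\lambda\,d^3r$ by $4\pi\int\rho^2d^3r$. It is shown that for
$N\geq2$ electrons the bound can be lowered to $4\pi\int\rho^2d^3r-c_NA[\rho]^3$,
where $A[\rho]$ is the repulsion energy of strictly correlated electrons. For every
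$N$ the best constant is identified with the value of a finite-dimensional problem.
This gives $c_2=8$, $c_3=3/5$, $c_N\geq160/[27N^2(N-1)^2]$ and
$N^4c_N\rightarrow32\pi^2/27$. Explicit bounds at finite $\lambda$ are also derived.
Approximations that satisfy the earlier inequality can violate the new one.
\end{abstract}
\maketitle

In Kohn-Sham theory \cite{ks} the only term of the ground-state energy
\begin{equation}
E_0=T_s[\rho]+U[\rho]+E_{xc}[\rho]+\int\rho(\br)v(\br)\,d^3r
\end{equation}
that has to be approximated is the exchange-correlation energy $E_{xc}$. The other
terms are the non-interacting kinetic energy, the Hartree energy and the energy in
the external potential. Van Leeuwen and Baerends \cite{vlb} recovered $E_{xc}$ from
its potential by integrating along the path
$\rho_\lambda(\br)=\lambda^3\rho(\lambda\br)$:
\begin{equation}
E_{xc}[\rho]=\int_0^1d\lambda\int\bar v_\lambda\,[3\rho+\br\cdot\nabla\rho]\,d^3r,
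\qquad
\bar v_\lambda(\br)=\frac1\lambda v_{xc}\Big([\rho_\lambda],\frac{\br}\lambda\Big).
\end{equation}
The low density end of the path is governed by the convex functional \cite{lp}
\begin{equation}
A[\rho]=U[\rho]+\lim_{\lambda\rightarrow0}\lambda^{-1}E_{xc}[\rho_\lambda].
\end{equation}
From its convexity and translational invariance Joubert and Levy \cite{jl} obtained
\begin{equation}
\int\rho\nabla^2\bar v_0\,d^3r\leq Q[\rho]\equiv4\pi\int\rho^2d^3r. \label{jl}
\end{equation}
Here $\bar v_0=u-v_H$, where $u=\delta A/\delta\rho$ and $v_H$ is the Hartree
potential, and $\bar v_0$ is identified in Ref.~\cite{jl} with the limit of
$\bar v_\lambda$. Equation (\ref{jl}) says that
\begin{equation}
J[\rho]\equiv-\int\rho\nabla^2u\,d^3r
\end{equation}
is non-negative.

Since then $A$ has been recognized as the repulsion energy of strictly correlated
electrons \cite{seidl}, which is an optimal transport cost \cite{ot}. Following a
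proposal of Mendl and Lin \cite{ml}, Lelotte proved that $u$ can be chosen as the
Coulomb potential of a positive charge \cite{lel1}, and that this charge totals $N-1$
when $\rho$ is positive everywhere \cite{lel2}. The resulting local condition
$\nabla^2u\leq0$ appears to be the strongest published form of Eq.~(\ref{jl}). It
does not say how much of the charge overlaps $\rho$, so it gives no positive lower
bound on $J$. The best such bound in terms of $N$ and $A[\rho]$ is derived below.

Let $\int\rho\,d^3r=N\geq2$ and $\int|\nabla\sqrt\rho|^2d^3r<\infty$. Write
$X=(\br_1,\ldots,\br_N)$ and $V(X)=\sum_{i<j}r_{ij}^{-1}$. Two known results about
$A$ are needed. First \cite{cfk},
\begin{equation}
A[\rho]=\lim_{\lambda\rightarrow0}\ \min_{\Psi\rightarrow\rho}
\langle\Psi|\lambda\hat T+V|\Psi\rangle=\min_{P\rightarrow\rho}\langle V\rangle_P,
\label{sce}
\end{equation}
where $P$ runs over the symmetric probability distributions of $X$ with density
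$\rho$. Along a subsequence of any sequence $\lambda\rightarrow0$, the position
distributions of the minimizing $\Psi$ converge weakly to a minimizing $P$. Second
\cite{bcd}, there is a bounded Lipschitz function $u$ such that
$V(X)-\sum_iu(\br_i)$ takes its absolute minimum at almost every $X$ of every
minimizing $P$. Consequently
\begin{equation}
A[\rho']\geq A[\rho]+\int u\,(\rho'-\rho)\,d^3r \label{sub}
\end{equation}
for all $N$-electron densities $\rho'$. This is the precise meaning of
$u=\delta A/\delta\rho$, and what follows holds for every such $u$.

For any potential $v$, the integral $\int\rho\nabla^2v\,d^3r$ is understood as the
Laplacian at ${\bf R}=0$ of $f({\bf R})=\int\rho(\br)v(\br+{\bf R})\,d^3r$, and is
said to exist when $f$ has continuous second derivatives near the origin. It exists
for $v=u$, since $\nabla u$ is bounded and $\nabla\rho$ is integrable. If $\bxi$ is a
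bounded random vector with zero mean and unit covariance matrix, and a bar denotes the
average over $\bxi$, then
\begin{equation}
\overline{f(s\bxi)}-f(0)=\frac{s^2}2\int\rho\nabla^2v\,d^3r+o(s^2). \label{smear}
\end{equation}

Translational invariance corresponds to giving all the electrons the same
displacement. The averaged density, however, depends only on the distribution of each
separate displacement $\bxi_i$. The correlations between the $\bxi_i$ can therefore
be chosen to lower the repulsion. Let $H(X)$ be the Hessian of $V$ at a configuration
of distinct points. Its off-diagonal $3\times3$ blocks are $-C_{ij}$, with
$C_{ij}=(3\hat\br_{ij}\hat\br_{ij}^T-1)/r_{ij}^3$, and its diagonal blocks are
traceless. Call a $3N\times3N$ matrix $G$ admissible if it is positive semidefinite
with unit diagonal blocks. These are the covariance matrices of the random vectors
$\xi=(\bxi_1,\ldots,\bxi_N)$ in which each $\bxi_i$ has zero mean and unit
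covariance. Define
\begin{equation}
\Lambda(X)=\max_G\,[-\tr GH(X)]
=\max_\xi\sum_{i\neq j}\overline{\bxi_i\cdot C_{ij}\bxi_j},
\qquad c_N=\inf_X\frac{\Lambda(X)}{V(X)^3}. \label{Lam}
\end{equation}
The function $\Lambda$ is continuous, non-negative and homogeneous of degree $-3$.
The Hessian of $V-\sum_iu$ is familiar from the theory of zero-point oscillations
\cite{gvs}, and maxima over the same class of matrices occur as relaxations of
optimization problems on the orthogonal group \cite{bks}.

Given an admissible $G$, put $\xi=G^{1/2}\theta$, with $\theta$ uniformly distributed
on the sphere of radius $\sqrt{3N}$ in $3N$ dimensions. The three rows of $G^{1/2}$
that produce $\bxi_i$ are orthonormal, so the distribution of $\bxi_i$ depends on
neither $i$ nor $G$. If $X$ minimizes $V-\sum_iu$, then
\begin{equation}
\frac2{s^2}\sum_i\Big[u(\br_i)-\overline{u(\br_i+s\bxi_i)}\Big]
\geq\frac2{s^2}\Big[V(X)-\overline{V(X+s\xi)}\Big]. \label{key}
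\end{equation}
The left side is independent of $G$. It is non-negative, because the right side
vanishes for the matrix $G_0$ of a rigid translation, all of whose blocks are unit
matrices. For general $G$ the right side tends to $-\tr GH(X)$ as $s\rightarrow0$, so
the lower limit of the left side is at least $\Lambda(X)$. Now average over a
minimizing $P$. Equation (\ref{smear}), Fatou's lemma and Jensen's inequality give
\begin{equation}
J[\rho]\geq\langle\Lambda\rangle_P\geq c_N\langle V^3\rangle_P\geq c_NA[\rho]^3.
\label{chain}
\end{equation}
Hence Eq.~(\ref{jl}) can be replaced by
\begin{equation}
\int\rho\nabla^2\bar v_0\,d^3r\leq4\pi\int\rho^2d^3r-c_NA[\rho]^3. \label{main}
\end{equation}

To see that $c_N$ cannot be increased, fix any configuration $X$ of distinct points.
The admissible matrix $G=1$ is positive definite, so the duality theorem of
semidefinite programming \cite{vb} applies and gives
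\begin{equation}
\Lambda(X)=\inf\Big\{\sum_i\tr M_i:\ H(X)+{\rm diag}(M_1,\ldots,M_N)>0\Big\},
\label{dual}
\end{equation}
where the $M_i$ are symmetric $3\times3$ matrices. Take any $M_i$ allowed in
Eq.~(\ref{dual}). In balls of radius $\delta$ around the $\br_i$ define
\[
\tilde u(\br_i+{\bf y})={\bf y}\cdot\nabla_iV(X)-\tfrac12{\bf y}\cdot M_i{\bf y},
\]
and put $\tilde u=-V(X)-1$ elsewhere. For small $\delta$ the balls are disjoint,
$|\tilde u|\leq1/N$ inside them, and
\begin{equation}
V(X')-\sum_i\tilde u(\br_i')\geq V(X)\quad\text{for all }X'. \label{trial}
\end{equation}
Indeed, if each ball holds one electron, Eq.~(\ref{trial}) follows from Taylor's
theorem and the positivity in Eq.~(\ref{dual}). If two electrons share a ball, the
left side is at least $1/(2\delta)-1$. If some electron is outside all the balls,
then already $-\sum_i\tilde u(\br'_i)\geq V(X)$.

Let $n_t$ be the sum of $N$ normalized Gaussians centered at the $\br_i$, with
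variance $2t$ per coordinate, and let $a(t)=A[n_t]$. Rigid translations with a
Gaussian distribution show that $a(t)\leq V(X)$ and that $a$ is non-increasing. From
Eq.~(\ref{trial}),
\[
a(t)\geq V(X)+\int\tilde u\,n_t\,d^3r=V(X)-t\sum_i\tr M_i+o(t).
\]
Being monotone, $a$ is differentiable at almost every $t$. At such a point
Eq.~(\ref{sub}), with $\rho=n_t$ and $\rho'=n_{t\pm\epsilon}$, gives
$a'(t)=-J[n_t]$, because $\partial_tn_t=\nabla^2n_t$. Therefore
\begin{equation}
\int_0^tJ[n_{t'}]\,dt'\leq V(X)-a(t)\leq t\sum_i\tr M_i+o(t).
\end{equation}
Since $a(t)\rightarrow V(X)$, the infimum of $J/A^3$ over these densities is at most
$\sum_i\tr M_i/V(X)^3$. Taking the infimum over the $M_i$ and then over $X$, and
using Eq.~(\ref{chain}), one finds
\begin{equation}
\inf_\rho\frac{J[\rho]}{A[\rho]^3}=c_N. \label{sharp}
\end{equation}
The ratio is unchanged by uniform scaling, which can give $A$ any positive value.
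Thus $c_NA^3$ is the largest remainder in Eq.~(\ref{main}) that depends only on $N$
and $A$.

The limit $\lambda\rightarrow0$ can also be taken outside the integral, without
assuming that $\bar v_\lambda$ converges. In all statements about $\bar v_\lambda$
with $\lambda>0$ it is supposed that $\rho_\lambda$ is a ground-state density with
and without interaction, and that $\int\rho\nabla^2v\,d^3r$ exists for
$v=\bar v_\lambda$ and for the Kohn-Sham potential $v=v_s$ of $\rho$. After scaling,
$\rho$ is the density of a ground state $\Psi$ of
$\lambda\hat T+V-\sum_iu_\lambda(\br_i)$, with
$u_\lambda=v_H+\bar v_\lambda-\lambda v_s$. Put
\begin{equation}
J_\lambda=-\int\rho\nabla^2u_\lambda\,d^3r
=Q[\rho]-\int\rho\nabla^2(\bar v_\lambda-\lambda v_s)\,d^3r,
\qquad\tau_\lambda=\lambda\langle\hat T\rangle_\Psi=\frac{T[\rho_\lambda]}\lambda,
\end{equation}
where $T$ is the interacting kinetic energy. By Eq.~(\ref{sce}),
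$\langle V\rangle_\Psi\geq A[\rho]$ and $\tau_\lambda\rightarrow0$.

Fix $\epsilon>0$ and a compact set $\cal K$ of configurations of distinct points.
Cover $\cal K$ by balls $B_1,\ldots,B_p$ in configuration space. Take them so small
that the closure of $B_l$ is disjoint from its images under non-trivial permutations,
and that a single $G_l$ comes within $\epsilon$ of the maximum in Eq.~(\ref{Lam})
throughout $B_l$. Choose smooth symmetric functions with $\sum_{l=0}^p\chi_l^2=1$,
such that $\chi_0=0$ on $\cal K$ and, for $l\geq1$, $\chi_l$ is supported in $B_l$
and its images. Let $(\theta_0,\ldots,\theta_p)$ be uniform, with unit covariance, on
a sphere in $3N(p+1)$ dimensions, and set
\[
\xi(X)=\sum_{l=0}^p\chi_l(X)\,G_l^{1/2}\theta_l .
\]
On the images of $B_l$ the components of $G_l^{1/2}\theta_l$ are permuted along with
the electrons. The covariance of $\xi(X)$ is $\sum_l\chi_l^2G_l$, with the same
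convention. As before, the distribution of $\bxi_i(X)$ depends on neither $i$ nor
$X$.

For small $s$ the map $X\rightarrow X+s\xi(X)$ is smoothly invertible, commutes with
permutations, and is a rigid translation outside a compact set. Transporting $\Psi$
by this map, with the square root of the Jacobian as normalizing factor, gives an
antisymmetric trial function. The first-order change of its kinetic energy is linear
in $\xi$ and averages to zero. The rest of that change is at most
$\frac12Ks^2(\langle\hat T\rangle_\Psi+1)$, where $K$ depends only on bounds for the
first two derivatives of $\xi$, and hence not on $\lambda$. The variational principle
and Eq.~(\ref{smear}) then give
\begin{equation}
J_\lambda\geq\langle(1-\chi_0^2)\Lambda\rangle_\Psi-\epsilon-K(\tau_\lambda+\lambda).
\end{equation}
Let $\lambda\rightarrow0$ along a sequence on which $J_\lambda$ tends to its lower
limit and the distribution of $\Psi$ tends to a minimizing $P$. As
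$(1-\chi_0^2)\Lambda$ is bounded and continuous, that lower limit is at least
$\int_{\cal K}\Lambda\,dP-\epsilon$. Since $\cal K$ and $\epsilon$ are arbitrary, it
is at least $\langle\Lambda\rangle_P$, and
\begin{equation}
\limsup_{\lambda\rightarrow0}\int\rho(\br)\nabla^2\frac1\lambda
v_{xc}\Big([\rho_\lambda],\frac{\br}\lambda\Big)d^3r
\leq4\pi\int\rho^2d^3r-c_NA[\rho]^3. \label{limsup}
\end{equation}

It remains to evaluate $c_N$. A lower bound for all $N$ follows from the shear waves
\begin{equation}
\bxi_i=\sqrt6\,{\bf e}\cos(k\,{\bf n}\cdot\br_i+\varphi),
\end{equation}
where $({\bf e},{\bf n})$ is a uniformly oriented pair of orthogonal unit vectors and
$\varphi$ is a uniform phase. Such deformations underlie the transverse sum rule of
the electron liquid \cite{cv}, and their energy in inhomogeneous systems is treated
in Ref.~\cite{gtvt}. Each $\bxi_i$ has zero mean, unit covariance and a distribution
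independent of $\br_i$. Moreover
$\overline{\bxi_i\bxi_j^T}=\frac32\overline{(1-{\bf nn}^T)\cos(k{\bf n}\cdot\br_{ij})}$.
Since $C_{ij}$ is traceless and
${\bf n}\cdot C_{ij}{\bf n}=2P_2({\bf n}\cdot\hat\br_{ij})/r_{ij}^3$, with $P_2$ the
Legendre polynomial, it follows that
\begin{equation}
\Lambda(X)\geq W_k(X)\equiv\sum_{i\neq j}w_k(r_{ij}),
\qquad w_k(r)=\frac{3j_2(kr)}{r^3}, \label{W}
\end{equation}
where $j_l$ is a spherical Bessel function.

The shear $\br\rightarrow\br+s\bxi$ preserves volume and has the inverse
$\br\rightarrow\br-s\bxi$. It turns $\nabla_i\Psi$ into
$\nabla_i\Psi+\sqrt6\,sk\sin(k{\bf n}\cdot\br_i+\varphi)\,{\bf n}\,({\bf e}\cdot\nabla_i\Psi)$,
so on average it multiplies the kinetic energy by exactly $1+s^2k^2$. Because
$|\bxi_i-\bxi_j|\leq\sqrt6\,kr_{ij}$, the averaged repulsion is
$V-\frac12s^2W_k+O(s^3)V$, uniformly in $X$. The variational principle therefore
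gives, at every $\lambda$,
\begin{equation}
J_\lambda\geq\langle W_k\rangle_\Psi-2k^2\tau_\lambda. \label{Jshear}
\end{equation}

Write $w_k(r)=k^2F(kr)/(5r)$, where
\begin{equation}
F(x)=\frac{15j_2(x)}{x^2}=\frac{15}{16}\int_{-1}^1(1-t^2)^2\cos xt\,dt. \label{F}
\end{equation}
Then $F(x)\geq1-x/5$ for $x\geq0$. To verify this, bound the cosine from below by its
Taylor polynomial of degree six, which gives $(1-F)/x\leq x/14-x^3/504+x^5/33264$.
This polynomial is increasing, since its derivative has no real zero, and it is below
$0.197$ at $x=9/2$. For $x\geq9/2$ the trigonometric form of $j_3$ gives
$x^2j_3^2\leq1+6x^{-2}+45x^{-4}+225x^{-6}<(6/5)^2$, so that
$|F'|=15|j_3|/x^2<18/x^3<1/5$. Hence
$W_k\geq\frac25k^2V-\frac1{25}k^3N(N-1)$. Maximizing over $k$ in Eqs.~(\ref{W}) and
(\ref{Jshear}) yields
\begin{equation}
c_N\geq\frac{160}{27N^2(N-1)^2} \label{allN}
\end{equation}
and, for every $\lambda>0$,
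\begin{equation}
\int\rho\nabla^2(\bar v_\lambda-\lambda v_s)\,d^3r\leq4\pi\int\rho^2d^3r
-\frac{160\,(A[\rho]-5\tau_\lambda)_+^3}{27N^2(N-1)^2}, \label{finite}
\end{equation}
where $x_+=\max(x,0)$.

For large $N$ the shear waves are asymptotically optimal. By Eq.~(\ref{F}) the
Fourier transform of $w_k$ is $4\pi h(q/k)$, where
\[
h(z)=\frac3{16}\,{\rm P.V.}\!\int_{-1}^1\frac{(1-t^2)^2}{z^2-t^2}\,dt
=\frac58-\frac{3z^2}8+\frac{3(1-z^2)^2}{16z}\ln\left|\frac{1+z}{1-z}\right| .
\]
With $b_l=3/[(2l+1)(2l+3)(2l+5)]$ one has $h=1-z^2+\sum_{l\geq0}b_lz^{2l+4}$ for
$z\leq1$ and $h=\sum_{l\geq0}b_lz^{-2l-2}$ for $z\geq1$. Keeping only $b_0=1/5$ shows
that $h\geq1/(1+5z^2)$ in both ranges. Put $k^2=5\mu^2$ and $Y_\mu(r)=e^{-\mu r}/r$.
The continuous integrable function $w_k-\mu^2Y_\mu$ then has a non-negative Fourier
transform, and it equals $\mu^3$ at the origin. As in Onsager's argument
\cite{onsager}, its sum over all pairs $i,j$, including $i=j$, is non-negative. Thus
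\begin{equation}
W_k\geq\mu^2S,\qquad S=\sum_{i\neq j}Y_\mu(r_{ij})-\mu N. \label{S}
\end{equation}

For $\nu>\mu$ let $\omega$ be the function with Fourier transform
$\hat\omega=\mu\nu[(q^2+\mu^2)(q^2+\nu^2)]^{-1/2}$. It is square integrable, and it
is a probability density because each factor of $\hat\omega$ is a positive
superposition of Gaussians. One checks that
\[
\hat Y_\mu-\hat Y_\nu=4\pi(\mu^{-2}-\nu^{-2})\hat\omega^2,\qquad
\hat Y_0-\hat Y_\mu=4\pi(q^{-2}+\nu^{-2})\hat\omega^2 .
\]
In terms of the smeared density $n=\sum_i\omega(\br-\br_i)$ it follows that
\begin{align}
S&\geq\sum_{i,j}(Y_\mu-Y_\nu)(r_{ij})-\nu N=(\mu^{-2}-\nu^{-2})Q[n]-\nu N, \label{S1}\\
2V&=S+\sum_{i,j}(Y_0-Y_\mu)(r_{ij})=S+2U[n]+\nu^{-2}Q[n]. \label{S2}
\end{align}
For $\mu\geq1$, Eqs.~(\ref{W}) and (\ref{S})--(\ref{S2}) combine to give
\begin{equation}
\Lambda-2V\geq\beta Q[n]-2U[n]-\mu^2\nu N,\qquad\beta=1-\mu^{-2}-\mu^2\nu^{-2}.
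\label{mf}
\end{equation}

The right side contains the energy functional of a polytropic star of index one
\cite{chandra}. For $\beta>0$ and any density $n$ of charge $N$,
\begin{equation}
\beta Q[n]-2U[n]\geq-\frac{N^2}{\pi\sqrt\beta}. \label{le}
\end{equation}
A short proof of this classical bound is as follows. By scaling and Riesz's
rearrangement inequality \cite{ll} it suffices to take $\beta=1$ and $n$ spherical.
If $m(r)$ is the charge within radius $r$, the left side is
$\int_0^\infty(m'^2-m^2)r^{-2}dr$. The range $r>\pi$ contributes at least $-N^2/\pi$.
For $0<r\leq\pi$ the function $g=\sin r-r\cos r$ is positive, and the integrand equals
$(m'-mg'/g)^2r^{-2}+[m^2g'/(gr^2)]'$. The boundary terms vanish because $g'(\pi)=0$
and $m^2=o(r^3)$ at the origin. This proves Eq.~(\ref{le}). For $\beta=1$ equality
holds for
\begin{equation}
\sigma(\br)=\frac{N\sin r}{4\pi^2r}\quad(r\leq\pi),\qquad
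Q[\sigma]=\frac{N^2}{2\pi},\qquad U[\sigma]=\frac{3N^2}{4\pi}, \label{sigma}
\end{equation}
with $\sigma=0$ for $r>\pi$.

Now take $\mu=N^{1/6}$, $\nu=N^{1/3}$ and $N>8$. Equations (\ref{mf}) and (\ref{le})
give $\Lambda\geq2V-b$ for every $X$, with $b=N^2/(\pi\sqrt\beta)+N^{5/3}$. Dilating
$X$ until $V=3b/4$ shows that $\Lambda/V^3\geq32/(27b^2)$, that is
\begin{equation}
N^4c_N\geq\frac{32\pi^2}{27}\Big[(1-2N^{-1/3})^{-1/2}+\pi N^{-1/3}\Big]^{-2}.
\label{lower}
\end{equation}

For a matching upper bound let $v_\sigma$ be the Hartree potential of $\sigma$. The
density $\sigma$ has Lipschitz constant $O(N)$, and $v_\sigma$ has continuous second
derivatives of size $O(N)$. Let $X$ minimize $V+\sum_i[r_i^2-v_\sigma(\br_i)]$. The
Hessian of this function is positive semidefinite at $X$, so by Eq.~(\ref{dual})
\[
\Lambda(X)\leq4\pi\sum_i\sigma(\br_i)+6N .
\]
Comparison with $N$ independent points drawn from $\sigma/N$ gives
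$V-\sum_iv_\sigma(\br_i)\leq-U[\sigma]+\pi^2N$. Spread each electron uniformly over a
ball of radius $N^{-1/3}$, and call the resulting density $\tilde n$. By Newton's
theorem $V\geq U[\tilde n]-\frac35N^{4/3}$, and by Taylor's theorem
$\sum_iv_\sigma(\br_i)=\int\tilde nv_\sigma d^3r+O(N^{4/3})$. Therefore
\[
U[\tilde n-\sigma]=U[\tilde n]-\int\tilde nv_\sigma d^3r+U[\sigma]=O(N^{4/3}).
\]
The Schwarz inequality
$|\int(\tilde n-\sigma)f\,d^3r|^2\leq(2\pi)^{-1}U[\tilde n-\sigma]\int|\nabla f|^2d^3r$
shows that $\int(\tilde n-\sigma)f\,d^3r=O(N^{5/3})$ for $f=\sigma$ and for
$f=v_\sigma$. Also $\sum_i\sigma(\br_i)=\int\tilde n\sigma\,d^3r+O(N^{5/3})$. Hence
$\Lambda(X)\leq Q[\sigma]+O(N^{5/3})$ and $V(X)\geq U[\sigma]-O(N^{5/3})$. With
Eqs.~(\ref{sigma}) and (\ref{lower}) this proves
\begin{equation}
N^4c_N=\frac{32\pi^2}{27}+O(N^{-1/3}). \label{asym}
\end{equation}
For large $N$ the explicit bound (\ref{allN}) is thus within a factor $\pi^2/5<2$ of
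the best constant. At fixed mean density $A$ grows as $N^{5/3}$, so the remainder in
Eq.~(\ref{main}) is extensive, like $Q[\rho]$ itself.

The same estimates can remove $Q[\rho]$ altogether. By convexity
$\langle Q[n]\rangle_\Psi\geq Q[\rho*\omega]$, and
$(1-\mu^2/\nu^2)\hat\omega^2\geq1-q^2/\mu^2-\mu^2/\nu^2$. Equations (\ref{Jshear}),
(\ref{S}) and (\ref{S1}) therefore give
\[
J_\lambda\geq Q[\rho]-\frac{4\pi}{\mu^2}\int|\nabla\rho|^2d^3r
-\mu^2\Big(\frac{Q[\rho]}{\nu^2}+\nu N+10\tau_\lambda\Big).
\]
This remains true for $\mu\geq\nu$, since the right side is then negative while rigid
translations give $J_\lambda\geq0$. With $\nu^3=2Q[\rho]/N$ and the best $\mu$,
\begin{equation}
\int\rho\nabla^2(\bar v_\lambda-\lambda v_s)\,d^3r
\leq4\Big(\pi\!\int|\nabla\rho|^2d^3r\Big)^{1/2}
\Big[3\Big(\pi N^2\!\int\rho^2d^3r\Big)^{1/3}+10\tau_\lambda\Big]^{1/2}. \label{grad}
\end{equation}
By Eq.~(\ref{chain}) this also holds at $\lambda=0$, with $\tau_0=0$. For slowly
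varying densities $\rho(\br/L)$ the right side then grows as $L^2$, whereas the right
side of Eq.~(\ref{jl}) grows as $L^3$. The constants in Eqs.~(\ref{finite}) and
(\ref{grad}) are not claimed to be optimal.

For two electrons $c_N$ is elementary. The eigenvalues of $r_{12}^3C_{12}$ are
$2,-1,-1$. The maximum in Eq.~(\ref{Lam}) is reached when the two displacements are
equal along $\br_{12}$ and opposite across it. Hence $\Lambda=8/r_{12}^3$ and
$c_2=8$. For a singlet $v_x=-\frac12v_H$, and Eq.~(\ref{limsup}) becomes a condition
on the correlation potential:
\begin{equation}
\limsup_{\lambda\rightarrow0}\int\rho(\br)\nabla^2\frac1\lambda
v_c\Big([\rho_\lambda],\frac{\br}\lambda\Big)d^3r\leq2\pi\int\rho^2d^3r-8A[\rho]^3.
\label{two}
\end{equation}

For three electrons it suffices, by continuity, to consider non-degenerate triangles.
Number the vertices counterclockwise on the circumscribed circle. Let $x_i,y_i,z_i$
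be the outward radial, counterclockwise tangential and normal components of $\bxi_i$.
For $j=i+1$ (mod 3), with $\alpha$ the angle opposite the side $ij$,
\begin{equation}
r_{ij}^3\,\bxi_i\cdot C_{ij}\bxi_j=-(1+\sin^2\alpha)x_ix_j+(1+\cos^2\alpha)y_iy_j
+\sin\alpha\cos\alpha\,(y_ix_j-x_iy_j)-z_iz_j. \label{tri}
\end{equation}
Take independent uniform phases $\varphi,\psi$ and an independent random sign $\eta$.
With $\varphi_j=\varphi+2\pi j/3$ and $\psi_j=\psi+2\pi j/3$, the choice
\[
x_j=\sqrt2\cos\varphi_j,\qquad y_j=\tfrac15(\sqrt{24}\,\eta-\sqrt2\sin\varphi_j),
\qquad z_j=\sqrt2\cos\psi_j
\]
has zero mean and unit covariance for each electron. For $j=i+1$ it gives
$\overline{x_ix_j}=\overline{z_iz_j}=-\frac12$, $\overline{y_iy_j}=\frac{47}{50}$ and
$\overline{y_ix_j}=-\overline{x_iy_j}=\frac{\sqrt3}{10}$. The average of
Eq.~(\ref{tri}) is then
\[
\frac{27}{10}+\frac{\sin^2\alpha}{50}\,(9\zeta^2+16\sqrt3\,\zeta),
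\qquad\zeta=\cot\alpha-\frac1{\sqrt3}.
\]
By the law of sines $\sin^2\alpha/r_{ij}^3$ is proportional to $1/r_{ij}$. The three
values of $\zeta$ are ordered in the same way as those of $1/r_{ij}$, and their sum is
non-negative because $\sum\cot\alpha\geq\sqrt3$ in every triangle. Chebyshev's sum
inequality gives $\sum\zeta/r_{ij}\geq0$, and so
\[
\Lambda\geq\frac{27}5\sum_{i<j}r_{ij}^{-3}\geq\frac35V^3 .
\]
For the equilateral triangle of unit side, on the other hand, Eq.~(\ref{tri}) yields
the identity
\begin{align*}
\sum_{i\neq j}\bxi_i\cdot C_{ij}\bxi_j
={}&\sum_i\Big(\frac{19}{10}x_i^2+\frac52y_i^2+z_i^2\Big)
-\frac74\Big(\sum_ix_i\Big)^2-\Big(\sum_iz_i\Big)^2\\
&-\frac54\sum_i\Big(y_{i-1}-y_{i+1}-\frac{\sqrt3}5x_i\Big)^2,
\end{align*}
so that $\Lambda\leq81/5=\frac35V^3$. The best constants for two and three electrons
are therefore
\begin{equation}
c_2=8,\qquad c_3=\frac35 .
\end{equation}
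No closed form is obtained here for $N\geq4$, where $c_N$ is given by Eq.~(\ref{Lam})
and estimated by Eqs.~(\ref{allN}) and (\ref{asym}).

Equation (\ref{main}) is not a consequence of the earlier conditions. For two
electrons, exact exchange without correlation gives $A=U/2$. This functional is
convex, is translationally invariant and scales correctly. Its potential is generated
by the positive charge $\rho/2$, which totals $N-1$, so it also has the properties
proved in Refs.~\cite{lel1,lel2}. For $\rho=(2/\pi)e^{-2r}$, however, $Q=2$ and
$U=5/4$, so that $J=1$ while $8A^3=125/64$.

The local density approximation gives
\begin{equation}
A^{LDA}=U-\kappa\int\rho^{4/3}d^3r,\qquad
J^{LDA}=Q-\frac49\kappa\int\rho^{-2/3}|\nabla\rho|^2d^3r,
\end{equation}
where $\kappa=1.4442$ is the Wigner crystal value. Consider the two-electron density
$\rho=(2/\pi)\exp[-2(dx^2+y^2+z^2/d)^{1/2}]$, with a constant $d>0$, and put
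$\gamma=(d+1+d^{-1})/3$. A linear change of variables gives $Q=2$,
$\int\rho^{4/3}d^3r=\frac{27}{64}2^{4/3}\pi^{-1/3}$ and
$\int\rho^{-2/3}|\nabla\rho|^2d^3r=4\gamma\int\rho^{4/3}d^3r$. Jensen's inequality,
applied to the average over directions of the Coulomb kernel, gives
$U\geq\frac54\gamma^{-1/2}$. At $\gamma=1.07$ one finds $J^{LDA}\approx0.006$, so
Eq.~(\ref{jl}) is satisfied, but $A^{LDA}>0.16$ and $8(A^{LDA})^3>0.03$. The sharp
inequality (\ref{main}) thus detects errors of approximate functionals at densities
for which Eq.~(\ref{jl}) detects none.

\end{document}
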